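# Sharp $L^p$–$L^q$ Estimates for Riesz Distributions on Symmetric Cones and Application to Gårding's Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be an irreducible symmetric cone of rank $r\ge2$ in a Euclidean Jordan algebra $V$ of dimension $n$, and put $N=n/r$. We prove that, for $\frac12\le s<N$, convolution with the Riesz distribution $R_s$ maps $L^p(V)$ to $L^q(V)$ if and only if $\frac1p-\frac1q=\frac sN$ and $\min\{q,p'\}>\frac{2N-1}{N-s}$. This solves the Hardy–Littlewood–Sobolev problem for all positive Riesz distributions in every rank, including the singular measures on the boundary of $\Omega$. The same criterion holds for all zeta distributions of order $s$, for example for the kernel $|\det x|^{s-N}$. As an application we obtain the exact range of a uniform Sobolev inequality for the hyperbolic operator $\det(\partial)$, and a uniqueness theorem for this operator with a potential in $L^N$.

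*Key words:* symmetric cones; Riesz distributions; fractional integration; Fourier restriction; uniform Sobolev inequalities

*2020 Mathematics Subject Classification:* 42B20; 43A85; 17C20; 35L25

## 1 Introduction

In this article we determine the pairs of Lebesgue spaces between which fractional integration on a symmetric cone is bounded. We then apply the answer to the hyperbolic operators defined by Jordan determinants.

Let $V$ be a simple Euclidean Jordan algebra of dimension $n$ and rank $r$, with determinant $\Delta$ and symmetric cone $\Omega$. Write
$$N:=\frac nr=1+\frac d2(r-1),$$
where $d$ is the Peirce constant. For $\operatorname{Re}s>N-1$ the *Riesz distribution* is the function
$$R_s(x)=\frac{\Delta(x)^{s-N}}{\Gamma_\Omega(s)}\,1_\Omega(x),\qquad \Gamma_\Omega(s)=(2\pi)^{(n-r)/2}\prod_{j=0}^{r-1}\Gamma\Bigl(s-\frac{jd}2\Bigr).$$
It continues to an entire family of tempered distributions with $R_0=\delta$ and $\Delta(\partial)R_{s+1}=R_s$. Thus $f\mapsto R_s*f$ is integration of order $s$ with respect to the operator $\Delta(\partial)$. These operators were introduced by Riesz [15] for the light cone, by Gårding [5] for matrix cones, and by Gindikin [6] in general. By Gindikin's theorem, $R_s$ is a positive measure exactly when $s$ lies in the *Wallach set*
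$$\Bigl\{0,\frac d2,\dots,\frac d2(r-1)\Bigr\}\cup(N-1,\infty)$$
(see [3, Chapter VII]).

For example, let $V=\operatorname{Sym}(r,\mathbb R)$, so that $d=1$. For $j=1,\dots,r$ we have, up to a positive constant,
$$(R_{j/2}*f)(x)=\int_{M(r,j;\mathbb R)}f(x-v\,{}^tv)\,dv. \tag{1.1}$$
When $j<r$ this integrates $f$ over a translate of the variety of positive semidefinite matrices of rank $j$.

We ask for which $s$, $p$, $q$ the inequality
$$\|R_s*f\|_{L^q(V)}\le C\|f\|_{L^p(V)},\qquad f\in C_c^\infty(V), \tag{1.2}$$
holds. Homogeneity forces $\frac1p-\frac1q=\frac sN$. The cases $s=0$ and $s=N$ are trivial, so the question concerns $0<s<N$.

For $r=1$ the answer is the theorem of Hardy and Littlewood. For $r=2$ the operator $\Delta(\partial)$ is the wave operator, and the problem was studied by Strichartz [19], Oberlin [14] and Harmse [7]. The related uniform Sobolev inequalities are due to Kenig–Ruiz–Sogge [10] and Jeong–Kwon–Lee [8]. In any rank, the single case $q=p'$ follows from analytic interpolation, by an argument going back to [19]; see also Stein [18] for determinantal kernels. We claim no novelty for that case. To our knowledge the full range of exponents has not been determined for $r\ge3$.

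Our main result (Theorem 4.2) states that, for $\frac12\le s<N$, inequality (1.2) holds if and only if
$$\frac1p-\frac1q=\frac sN,\qquad q>\frac{2N-1}{N-s},\qquad p'>\frac{2N-1}{N-s}. \tag{1.3}$$
Here $p'$ is the exponent conjugate to $p$. The number $2N-1$ is the dimension of the set of rank one elements of $V$. Since $d\ge1$, the theorem covers every point of the Wallach set in $(0,N)$, and every integer in this interval. It also holds for the analogous kernels supported on the other open orbits in $V$.

For $0<s<\frac12$ our result is incomplete. We prove that (1.3) is necessary, and that it is sufficient when $p\le2\le q$. We do not decide the remaining exponents. Already for $r=2$ they belong to the problem of cone multipliers of negative order (see Lee [11]).

The proof starts from the Schur complement formula for $\Delta$. It factors $\Delta(\xi)$ into a determinant $\Delta'(\xi')$ of rank $r-1$ and the symbol of a Schrödinger operator in $2N-2$ space variables. The coefficients of this operator depend on $\xi'$, take every signature, and degenerate along $\Delta'=0$. We do not decompose in $\xi'$. Instead we cut the kernel only in the time variable of the Schrödinger operator, and treat all $\xi'$ at once by varying $s$ analytically. The time pieces are summed by the method of Keel–Tao [9], as in the inhomogeneous Strichartz estimates of Foschi [4] and Vilela [20].

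Section 2 collects facts on Jordan algebras, zeta distributions and interpolation. Section 3 computes the kernels and their Fourier transforms in Peirce coordinates. Section 4 proves the main theorem and makes it explicit for each cone. Section 5 treats the operator $\Delta(\partial)$.

## 2 Preliminaries

Throughout, $r\ge2$. Constants $C$ may change from line to line. For the general theory of symmetric cones we refer to [3].

### 2.1 Euclidean Jordan algebras

We equip $V$ with the inner product $(x|y)=\operatorname{tr}(xy)$ and the associated Lebesgue measure, and put $\widehat f(\xi)=\int e^{-i(x|\xi)}f(x)\,dx$. For $0\le j\le r$, let $\Omega_j$ be the set of elements with $r-j$ positive and $j$ negative eigenvalues, so that $\Omega_0=\Omega$.

Let $G$ be the identity component of the linear automorphism group of $\Omega$. It preserves each $\Omega_j$. Let $H\subset G$ be the identity component of the automorphism group of the algebra $V$. It acts by isometries, preserves $\Delta$, and is transitive on the primitive idempotents. These span $V$ and form a compact manifold of dimension
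$$m:=d(r-1)=2N-2.$$

Fix a primitive idempotent $c$, and consider the Peirce decomposition
$$V=\mathbb Rc\oplus V_{1/2}\oplus V'.$$
Here $\dim V_{1/2}=m$, and $V'$ is a simple Euclidean Jordan algebra of rank $r-1$. Objects attached to $V'$ carry a prime; in particular $N'=N-\frac d2$. We write points as $x=(t,w,x')$ and frequencies as $\xi=(\tau,\eta,\xi')$.

Let $P$ be the quadratic representation. We use the Schur complement formulas (see, e.g., Nakahama [13, Proposition 2.4(2)]):
$$\Delta(x)=t\,\Delta'(y'),\qquad y':=x'-t^{-1}P(w)c\qquad(t\ne0), \tag{2.1}$$
$$\Delta(\xi)=\Delta'(\xi')\,(\tau-Q),\qquad Q=Q(\eta,\xi'):=\bigl(P(\eta)\xi'^{-1}\,\big|\,c\bigr)\qquad(\Delta'(\xi')\ne0). \tag{2.2}$$
Moreover, a Frobenius transformation in $G$ carries $tc+y'$ to $x$ [3, Section VI.3].

For $\lambda>0$, the element $a_\lambda=P(\lambda c+e')\in G$ acts by
$$a_\lambda(t,w,x')=(\lambda^2t,\lambda w,x').$$
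Its determinant is $\lambda^{2N}$, and $\Delta(a_\lambda x)=\lambda^2\Delta(x)$.

**Lemma 2.1.** *Let $0\le z<1$. For $M$ large enough, both $(1+|\xi|)^{-M}|\Delta(\xi)|^{-z}$ and $(1+|\xi|)^{-M}|\Delta'(\xi')|^{-z}$ are integrable on $V$.*

*Proof.* The integral $\int(1+|\tau|)^{-2}|\tau-Q|^{-z}\,d\tau$ is bounded uniformly in $Q\in\mathbb R$. Both assertions now follow from (2.2) by induction on the rank. ∎

### 2.2 Zeta distributions

For $\operatorname{Re}z$ large, put
$$K_{z,j}(x):=\frac{|\Delta(x)|^{z-N}}{\Gamma_\Omega(z)}\,1_{\Omega_j}(x),\qquad 0\le j\le r.$$
Thus $K_{z,0}=R_z$. The Cayley identity [3, Proposition VII.1.4] gives
$$K_{z,j}=(-1)^j\Delta(\partial)K_{z+1,j}.$$
Hence $K_{z,j}$ extends to an entire family of tempered distributions. By Stirling's formula, on each vertical strip we have
$$|\langle K_{z,j},h\rangle|\le Ce^{C|\operatorname{Im}z|}\|h\|_{\mathcal S} \tag{2.3}$$
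for some Schwartz seminorm $\|\cdot\|_{\mathcal S}$.

We write $\mathcal K_s$ for the span of $K_{s,0},\dots,K_{s,r}$. This space is stable under $x\mapsto-x$. Every $K\in\mathcal K_s$ is $H$-invariant and satisfies
$$K(\lambda x)=\lambda^{rs-n}K(x),\qquad K(a_\lambda x)=\lambda^{2(s-N)}K(x),\qquad\lambda>0. \tag{2.4}$$

We use the functional equation of these distributions in the following form.

**Theorem 2.2** (Satake–Faraut [16, Theorem 1]; see also [3, Section XVI.4]). *There are functions $u_{ji}(z)$, each a finite linear combination of the exponentials $e^{\pi\sqrt{-1}\,lz/2}$ with $l\in\mathbb Z$, such that for $\operatorname{Re}z<1$,*
$$\widehat{K_{z,j}}(\xi)=\sum_{i=0}^ru_{ji}(z)\,|\Delta(\xi)|^{-z}\,1_{\Omega_i}(\xi).$$

By Lemma 2.1, the right hand side is a tempered function.

### 2.3 Mixed norms and interpolation

We write $L^aL^p$ for $L^a\bigl(\mathbb R_t;L^p(V_{1/2}\oplus V')\bigr)$. The transpose of a convolution operator is its conjugate by the reflection $x\mapsto-x$. Therefore:

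> (D) A convolution operator maps $L^aL^p$ to $L^bL^q$ if and only if it maps $L^{b'}L^{q'}$ to $L^{a'}L^{p'}$.

We also need Stein's interpolation theorem [17] for the mixed norms of Benedek–Panzone [1].

**Lemma 2.3.** *Let $L_z$ be an entire family of tempered distributions satisfying (2.3). Let $\alpha_0<\alpha_1$, and suppose that for $i=0,1$,*
$$\|L_z*f\|_{L^{b_i}L^{q_i}}\le Ce^{C|\operatorname{Im}z|}\|f\|_{L^{a_i}L^{p_i}}\qquad(\operatorname{Re}z=\alpha_i),$$
*where $a_i,p_i<\infty$ and $b_i,q_i>1$. Then, for $0\le\theta\le1$, convolution with $L_{(1-\theta)\alpha_0+\theta\alpha_1}$ is bounded between the spaces whose reciprocal exponents are interpolated with the same weights. The bound is uniform in $\theta$.*

To reduce this to the usual statement for simple functions, apply the three lines argument to $e^{z^2}L_z*\psi_\varepsilon$, where $\psi_\varepsilon$ is a mollifier, and let $\varepsilon\to0$.

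## 3 Key identities

Fix coefficients $\gamma_0,\dots,\gamma_r\in\mathbb C$ and put $K_z:=\sum_j\gamma_jK_{z,j}$. We first describe $K_z$ away from the hyperplane $t=0$.

**Proposition 3.1.** *For every $z\in\mathbb C$ there are distributions $L_+$, $L_-$ on $V'$ such that*
$$K_z(t,w,x')=|t|^{z-N}L_\pm\bigl(x'-t^{-1}P(w)c\bigr)\qquad\text{on }\{\pm t>0\}.$$

*Proof.* On $\{t\ne0\}$, the map $(t,w,x')\mapsto(t,w,y')$ is a diffeomorphism with Jacobian one. The element $x$ has the same signature as $tc+y'$. We also have
$$\Gamma_\Omega(z)=(2\pi)^{m/2}\,\Gamma(z)\,\Gamma_{\Omega'}\Bigl(z-\frac d2\Bigr),\qquad z-N=\Bigl(z-\frac d2\Bigr)-N'.$$
For $\operatorname{Re}z$ large, (2.1) therefore gives
$$K_{z,j}(x)=\frac{|t|^{z-N}}{(2\pi)^{m/2}\Gamma(z)}\times\begin{cases}K'_{z-d/2,\,j}(y'),&t>0,\\ K'_{z-d/2,\,j-1}(y'),&t<0,\end{cases}$$
where $K'_{\cdot,-1}=K'_{\cdot,r}=0$. Both sides are entire in $z$ as distributions on $\{t\ne0\}$, so the identity holds for all $z$. ∎

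The next identity expresses a time cutoff of $K_z$ as a superposition of the propagators $e^{itQ}$.

**Proposition 3.2.** *Fix $0<\alpha<1$ and let $\operatorname{Re}z=\alpha$. There are measurable functions $\beta_\pm(\eta,\xi')$, depending on $z$ and bounded by $Ce^{C|\operatorname{Im}z|}$, such that for every $\chi\in C_c^\infty(\mathbb R)$,*
$$\bigl(\chi(t)K_z\bigr)^\wedge(\xi)=|\Delta'(\xi')|^{-z}\int_{\mathbb R}\chi(u)\,|u|^{z-1}\beta_{\operatorname{sgn}u}(\eta,\xi')\,e^{-iu(\tau-Q)}\,du. \tag{3.1}$$

*Proof.* Fix $(\eta,\xi')$ with $\Delta'(\xi')\ne0$, and put $\sigma=\tau-Q$. By (2.2), as $\tau$ varies, the point $\xi$ meets $\{\Delta=0\}$ only at $\sigma=0$. Hence it stays in a single orbit $\Omega_i$ on each side of that point. Theorem 2.2 gives
$$\widehat{K_z}(\xi)=|\Delta'(\xi')|^{-z}\bigl(b_+\sigma_+^{-z}+b_-\sigma_-^{-z}\bigr),$$
where $\sigma_\pm=\max\{\pm\sigma,0\}$ and $|b_\pm(\eta,\xi')|\le Ce^{C|\operatorname{Im}z|}$.

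In one variable, $\sigma_\pm^{-z}$ is the Fourier transform of the locally integrable function
$$\frac{\Gamma(1-z)}{2\pi}\,e^{\pm\pi i(1-z)(\operatorname{sgn}u)/2}\,|u|^{z-1}.$$
So $b_+\sigma_+^{-z}+b_-\sigma_-^{-z}$ is the Fourier transform of $|u|^{z-1}\beta_{\operatorname{sgn}u}$, with $\beta_\pm$ bounded as stated.

Multiplication by $\chi(t)$ corresponds to convolution with $\widehat\chi/2\pi$ in the variable $\tau$ alone. By Lemma 2.1 and Fubini's theorem, this convolution can be computed for each $(\eta,\xi')$ separately. This gives (3.1). ∎

Choose an even function $\varphi\in C_c^\infty(\mathbb R)$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. From now on let $\chi(t):=\varphi(t)-\varphi(2t)$. It is supported in $\frac12\le|t|\le2$.

**Corollary 3.3.** *For $\frac12\le s<N$ we have*
$$K_s=\sum_{k\in\mathbb Z}\chi(2^{-k}t)K_s$$
*as distributions, the sum being the limit of its partial sums over $-M<k\le M$.*

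*Proof.* The partial sum equals $\bigl(\varphi(2^{-M}t)-\varphi(2^Mt)\bigr)K_s$. It is therefore enough to show that, for $h\in C_c^\infty(V)$, the entire function
$$F_M(z):=\langle\varphi(2^Mt)K_z,h\rangle$$
tends to zero at $z=s$.

On $\operatorname{Re}z=\frac14$, Proposition 3.2 and Lemma 2.1 give $|F_M(z)|\le Ce^{C|\operatorname{Im}z|}2^{-M/4}$. On $\operatorname{Re}z=N$ the kernel $K_z$ is a bounded function, so $|F_M(z)|\le Ce^{C|\operatorname{Im}z|}2^{-M}$. By (2.3), the three lines theorem applies to $e^{z^2}F_M(z)$. It gives $|F_M(s)|\le C2^{-M/4}$. ∎

## 4 Estimates in Lebesgue spaces

### 4.1 Restriction to the determinantal hypersurface

Define $q_*$ by
$$\frac1{q_*}=\frac12-\frac1{2N}.$$
Let $h\in L^2(V_{1/2}\oplus V')$ be such that $|\Delta'|^{-1/2}h$ is integrable. We put
$$(\mathcal Eh)(t,w,x'):=(2\pi)^{1-n}\int e^{i(tQ+(w|\eta)+(x'|\xi'))}\,|\Delta'(\xi')|^{-1/2}\,h(\eta,\xi')\,d\eta\,d\xi'.$$
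The following estimate is of Stein–Tomas type. Its proof follows Strichartz's treatment of quadrics [19].

**Theorem 4.1.**

1. *Let $0\le z<1$ and $\frac1{p_z}=\frac12+\frac z{2N}$. Then for $f\in C_c^\infty(V)$,*
$$\int_V|\widehat f(\xi)|^2|\Delta(\xi)|^{-z}\,d\xi\le\frac C{1-z}\,\|f\|_{p_z}^2,$$
*where $C$ does not depend on $z$.*
2. *We have $\|\mathcal Eh\|_{L^{q_*}(V)}\le C\|h\|_2$.*

*Proof.* (1) Consider the entire family of Fourier multipliers $\sum_jK_{N-z,j}(\xi)$. For $\operatorname{Re}z<1$ it is the function $|\Delta(\xi)|^{-z}/\Gamma_\Omega(N-z)$.

On $\operatorname{Re}z=0$ this multiplier is bounded, so the operator is bounded on $L^2$. On $\operatorname{Re}z=N$ its convolution kernel is bounded by Theorem 2.2, so the operator maps $L^1$ to $L^\infty$. Both norms are $O(e^{C|\operatorname{Im}z|})$. By Lemma 2.3, the operator maps $L^{p_z}$ to $L^{p_z'}$, uniformly for $0\le z\le N$.

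Now apply the operator to $f$ and pair the result with $\bar f$. The assertion follows because, for $0\le z<1$,
$$\Gamma_\Omega(N-z)=(2\pi)^{(n-r)/2}\prod_{j=0}^{r-1}\Gamma\Bigl(1-z+\frac{jd}2\Bigr)\le\frac C{1-z}.$$

(2) For fixed $(\eta,\xi')$ with $\Delta'(\xi')\ne0$, we have
$$\lim_{z\uparrow1}\,(1-z)\int_{\mathbb R}|\tau-Q|^{-z}|\widehat f(\tau,\eta,\xi')|^2\,d\tau=2|\widehat f(Q,\eta,\xi')|^2.$$
Also $\|f\|_{p_z}\to\|f\|_{q_*'}$ as $z\uparrow1$. Hence (1), (2.2) and Fatou's lemma give
$$\int|\widehat f(Q,\eta,\xi')|^2\,|\Delta'(\xi')|^{-1}\,d\eta\,d\xi'\le C\|f\|_{q_*'}^2.$$
Assertion (2) is the dual of this inequality. ∎

### 4.2 Main theorem

**Theorem 4.2.** *Let $0<s<N$, let $K\in\mathcal K_s$ be non-zero, and let $1\le p,q\le\infty$. Consider the inequality*
$$\|K*f\|_q\le C\|f\|_p,\qquad f\in C_c^\infty(V). \tag{4.1}$$

1. *If (4.1) holds, then (1.3) holds.*
2. *If $s\ge\frac12$ and (1.3) holds, then (4.1) holds.*
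3. *If $s<\frac12$, $\frac1p-\frac1q=\frac sN$ and $p\le2\le q$, then (4.1) holds.*
4. *Let $s\ge\frac12$, $q=\frac{2N-1}{N-s}$ and $\frac1p=\frac1q+\frac sN$. Then the function $t\mapsto\|(K*f)(t,\cdot)\|_q$ lies in weak $L^q(\mathbb R)$, with norm at most $C\|f\|_p$.*

Part (1) is proved in Section 4.3. For the other parts, write $K=K_s$ as in Section 3, and put
$$T_kf:=\bigl(\chi(2^{-k}t)K_s\bigr)*f,\qquad \kappa:=\frac{N-s}{2N-1}.$$
The main step is to bound $T_k$ for a range of exponents in the variable $t$.

**Proposition 4.3.** *Let $\frac12\le s<N$ and $\frac1p-\frac1q=\frac sN$. Assume $\frac1q\le\kappa$ and $\frac1{p'}\le\kappa$. Define $a_0$, $b_0$ by*
$$\frac1{a_0}=\frac1p+N\Bigl(\kappa-\frac1q\Bigr),\qquad\frac1{b_0}=\frac1q-N\Bigl(\kappa-\frac1{p'}\Bigr).$$
*Then for $a_0\le a\le b\le b_0$ and all $k\in\mathbb Z$,*
$$\|T_kf\|_{L^bL^q}\le C\,2^{k\left(\frac1p-\frac1a\right)+k\left(\frac1b-\frac1q\right)}\|f\|_{L^aL^p}. \tag{4.2}$$

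*Proof.* Let $S_zf:=(\chi(t)K_z)*f$, so that $S_s=T_0$. In the first two steps all constants are $O(e^{C|\operatorname{Im}z|})$.

*Step 1: the line $\operatorname{Re}z=N$.* Here the kernel is bounded, so
$$S_z\colon L^1L^1\to L^\infty L^\infty. \tag{4.3}$$

*Step 2: the line $\operatorname{Re}z=\frac12$.* Let $\widetilde f(t',\eta,\xi')$ be the Fourier transform of $f(t',\cdot)$, and put
$$h_{\pm,t'}:=|\Delta'|^{-i\operatorname{Im}z}\,\beta_\pm\,\widetilde f(t',\cdot).$$
Then $\|h_{\pm,t'}\|_2\le C\|f(t',\cdot)\|_2$. By Lemma 2.1, $|\Delta'|^{-1/2}h_{\pm,t'}$ is integrable. With $\chi_\pm:=\chi1_{\{\pm t>0\}}$, formula (3.1) becomes
$$(S_zf)(t,\cdot)=\sum_\pm\int_{\mathbb R}\chi_\pm(t-t')\,|t-t'|^{z-1}\,(\mathcal Eh_{\pm,t'})(t-t',\cdot)\,dt'.$$
The scalar factor in the integrand is bounded. Minkowski's inequality and Theorem 4.1(2) give the first of the following bounds, and (D) gives the second:
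$$S_z\colon L^1L^2\to L^{q_*}L^{q_*},\qquad S_z\colon L^{q_*'}L^{q_*'}\to L^\infty L^2.$$
Interpolate these with weights $1-\vartheta$ and $\vartheta$, where $0\le\vartheta\le1$. We obtain
$$S_z\colon L^{a_1}L^{p_1}\to L^{b_1}L^{q_1}, \tag{4.4}$$
where
$$\frac1{p_1'}=\frac12-\frac\vartheta{2N},\qquad\frac1{q_1}=\frac12-\frac{1-\vartheta}{2N},\qquad\frac1{a_1}=\frac1{p_1}+\frac{1-\vartheta}2,\qquad\frac1{b_1}=\frac1{q_1}-\frac\vartheta2.$$

*Step 3: interpolation in $z$.* Put $\theta=2\kappa\in(0,1]$, so that $s=\frac\theta2+(1-\theta)N$. The numbers $\frac1{\theta p'}$ and $\frac1{\theta q}$ are at most $\frac12$, and their sum is
$$\frac{N-s}{\theta N}=1-\frac1{2N}.$$
Hence there is $\vartheta\in[0,1]$ for which $\frac1{p'}=\frac\theta{p_1'}$ and $\frac1q=\frac\theta{q_1}$. For this $\vartheta$,
$$\frac{\theta(1-\vartheta)}2=N\Bigl(\kappa-\frac1q\Bigr),\qquad\frac{\theta\vartheta}2=N\Bigl(\kappa-\frac1{p'}\Bigr).$$
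Apply Lemma 2.3 to (4.4) with weight $\theta$ and to (4.3) with weight $1-\theta$. It shows that
$$T_0\colon L^{a_0}L^p\to L^{b_0}L^q.$$

*Step 4: localization in $t$.* Let $I_j=[j,j+1]$ and $I_j^*=[j-2,j+3]$. The restriction of $T_0f$ to $\{t\in I_j\}$ depends only on the restriction of $f$ to $\{t\in I_j^*\}$. Hölder's inequality on these intervals gives
$$\|T_0f\|_{L^b(I_j;L^q)}\le C\|f\|_{L^a(I_j^*;L^p)}\qquad(a\ge a_0,\ b\le b_0).$$
Summing over $j$ and using $\ell^a\subset\ell^b$, we get (4.2) for $k=0$.

*Step 5: scaling.* Let $\lambda^2=2^k$. By (2.4),
$$(T_kf)\circ a_\lambda=\lambda^{2s}\,T_0(f\circ a_\lambda).$$
Also $\|f\circ a_\lambda\|_{L^aL^p}=\lambda^{-2/a-m/p}\|f\|_{L^aL^p}$. The norm of $T_k$ is therefore that of $T_0$ multiplied by
$$\lambda^{2s+\frac2b-\frac2a-m\left(\frac1p-\frac1q\right)}.$$
Since $m=2N-2$ and $s=N\bigl(\frac1p-\frac1q\bigr)$, this is the factor in (4.2). ∎

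*Proof of Theorem 4.2(2).* Under (1.3) we have $a_0<p<q<b_0$. So there is $\varepsilon>0$ such that (4.2) holds for all four choices of signs in
$$\frac1a=\frac1p\pm\varepsilon,\qquad\frac1b=\frac1q\pm\varepsilon.$$

Let $f,g\in C_c^\infty(V)$. We use the atomic decomposition of [9] in the variable $t$. Let $F(t)=\|f(t,\cdot)\|_p$, and let $F^*$ be its decreasing rearrangement. For $i\in\mathbb Z$, put
$$E_i=\{t: F^*(2^i)<F(t)\le F^*(2^{i-1})\},\qquad f_i=1_{E_i}(t)f,\qquad c_i=2^{i/p}F^*(2^{i-1}).$$
Then $f=\sum_if_i$ in $L^p$, and $|E_i|\le2^i$. Consequently
$$\|f_i\|_{L^aL^p}\le c_i\,2^{i\left(\frac1a-\frac1p\right)},\qquad\sum_ic_i^p\le4\|f\|_p^p.$$
Decompose $g=\sum_lg_l$ in the same way with the exponent $q'$, and call the coefficients $e_l$. By (4.2),
$$|\langle T_kf_i,g_l\rangle|\le C\,c_ie_l\,2^{(k-i)\left(\frac1p-\frac1a\right)+(k-l)\left(\frac1b-\frac1q\right)}.$$
For each triple $(k,i,l)$, choose the two signs so that both terms in the exponent are non-positive. Writing $\omega_k=2^{-\varepsilon|k|}$, we obtain
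$$\sum_k|\langle T_kf,g\rangle|\le C\sum_k(c*\omega)_k\,(e*\omega)_k\le C\|c\|_{\ell^p}\|e\|_{\ell^{p'}}.$$
Since $q'\le p'$, the right hand side is at most $C\|f\|_p\|g\|_{q'}$. Corollary 3.3 now gives (4.1). ∎

*Proof of Theorem 4.2(3).* By Theorem 2.2, $|\widehat K|\le C|\Delta|^{-s}$. Plancherel's theorem and Theorem 4.1(1) with $z=2s$ give
$$\|K*f\|_2\le C\|f\|_{p_{2s}},\qquad\frac1{p_{2s}}=\frac12+\frac sN.$$
By (D), the operator also maps $L^2$ to $L^{p_{2s}'}$. The Riesz–Thorin theorem gives the segment between these two points. ∎

*Proof of Theorem 4.2(4).* In this case $a_0=p<q<b_0$. Thus (4.2) holds with $a=p$ and $\frac1b=\frac1q\pm\varepsilon$ for small $\varepsilon$. We sum as in Bourgain [2]. For a set $E\subset\mathbb R$ of finite positive measure, Hölder's inequality gives
$$\int_E\|(T_kf)(t,\cdot)\|_q\,dt\le C|E|^{1/q'}\Bigl(\frac{2^k}{|E|}\Bigr)^{\pm\varepsilon}\|f\|_p.$$
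Choose the better sign for each $k$ and sum over $k$. By Corollary 3.3,
$$\int_E\|(K*f)(t,\cdot)\|_q\,dt\le C|E|^{1/q'}\|f\|_p.$$
This is the asserted weak type bound. ∎

### 4.3 Necessity of the conditions

*Proof of Theorem 4.2(1).* Apply (4.1) to $f(\lambda\,\cdot)$, where $K*f\ne0$, and use (2.4). Letting $\lambda\to0$ and $\lambda\to\infty$, we get $\frac1p-\frac1q=\frac sN$. By (D), it remains to find $f\in C_c^\infty(V)$ such that
$$K*f\notin L^q(V)\qquad\text{whenever}\quad q(N-s)\le2N-1.$$

First we claim that $L_+$ and $L_-$ in Proposition 3.1 do not both vanish. Otherwise $K$ is supported in $\{(x|c)=0\}$. By $H$-invariance the same holds for every primitive idempotent, so $K$ is supported at the origin. But $K$ is homogeneous of degree $rs-n>-n$, which forces $K=0$. After a reflection we may therefore assume $L_+\ne0$.

Let $f$ be a radial mollifier, and put $f^\flat(x')=\iint f(t,w,x')\,dt\,dw$. Then $f^\flat$ is a mollifier on $V'$. If the support of $f$ is small enough, then $L_+*f^\flat\ne0$.

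Write $v=(v_1,v_{1/2},v')$. For $v$ in a compact set and $u$ large, Proposition 3.1 gives
$$(K*f)(uc+v)=\iint t^{s-N}\Bigl\langle L_+,\ f\bigl(u+v_1-t,\ v_{1/2}-w,\ v'-t^{-1}P(w)c-\cdot\,\bigr)\Bigr\rangle\,dt\,dw.$$
On the support of the integrand, $t=u+O(1)$ and $w=O(1)$. Hence $t^{-1}P(w)c=O(1/u)$, and
$$\lim_{u\to\infty}u^{N-s}(K*f)(uc+v)=(L_+*f^\flat)(v')$$
uniformly for $v$ in compact sets.

The function $K*f$ is $H$-invariant. It follows that there are a ball $B\subset V$ and constants $\delta,u_0>0$ such that
$$|K*f|\ge\delta u^{s-N}\quad\text{on } h(uc+B),\qquad h\in H,\ u\ge u_0. \tag{4.5}$$

Choose $M$ larger than $2\sup_{v\in B}|v|$. The orbit $Hc$ is a compact manifold of dimension $m$. So for large $T$ there are at least $C^{-1}T^m$ elements $h_i\in H$ with $|h_ic-h_jc|\ge M/T$ for $i\ne j$. Consider the tubes
$$h_i\bigl([T,2T]c+B\bigr).$$
They are pairwise disjoint, because $|uh_ic-u'h_jc|\ge T|h_ic-h_jc|$ for $u,u'\ge T$. Each has volume at least $C^{-1}T$. By (4.5), the integral of $|K*f|^q$ over their union is at least
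$$C^{-1}T^{\,m+1-q(N-s)}=C^{-1}T^{\,2N-1-q(N-s)}.$$
For $T=4^l$ with $l$ large, these unions are pairwise disjoint. Their contributions have a divergent sum when $q(N-s)\le2N-1$. ∎

### 4.4 Individual cases

The constants in (1.3) are as follows.

| $V$ | $d$ | $N$ | $2N-1$ |
|---|---|---|---|
| $\mathbb R^{1,n-1}$ | $n-2$ | $n/2$ | $n-1$ |
| $\operatorname{Sym}(r,\mathbb R)$ | $1$ | $(r+1)/2$ | $r$ |
| $\operatorname{Herm}(r,\mathbb C)$ | $2$ | $r$ | $2r-1$ |
| $\operatorname{Herm}(r,\mathbb H)$ | $4$ | $2r-1$ | $4r-3$ |
| $\operatorname{Herm}(3,\mathbb O)$ | $8$ | $9$ | $17$ |

Taking $K=R_{jd/2}$, we obtain the result for the singular measures.

**Corollary 4.4.** *Let $1\le j\le r-1$. Convolution with the measure $R_{jd/2}$, which is carried by the elements of rank $j$ in $\overline\Omega$, maps $L^p(V)$ to $L^q(V)$ if and only if*
$$\frac1p-\frac1q=\frac{jd}{2N},\qquad\min\{q,p'\}>\frac{2+2d(r-1)}{2+d(r-1-j)}.$$

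For the operator (1.1), the condition reads
$$\frac1p-\frac1q=\frac j{r+1},\qquad\min\{q,p'\}>\frac{2r}{r+1-j}.$$
When $r=2$ and $j=1$, this is the range $\frac65<p<2$ for the light cone in $\mathbb R^3$, in agreement with [14].

Next take $K=\sum_jK_{N-\lambda,j}$ with $0<\lambda<1$. This is a non-zero multiple of the locally integrable function $|\Delta|^{-\lambda}$. Since $N\ge\frac32$, we have $N-\lambda>\frac12$, so Theorem 4.2 applies.

**Corollary 4.5.** *Let $0<\lambda<1$. The inequality*
$$\Bigl|\iint_{V\times V}\frac{f(x)g(y)}{|\Delta(x-y)|^\lambda}\,dx\,dy\Bigr|\le C\|f\|_{p_1}\|g\|_{p_2}$$
*holds if and only if*
$$\frac1{p_1}+\frac1{p_2}+\frac\lambda N=2,\qquad\max\{p_1,p_2\}<\frac{2N-1}{2N-1-\lambda}.$$

## 5 Gårding's operators

The operator $\Delta(\partial)$ is hyperbolic of order $r$, and $R_1$ is its fundamental solution supported in $\overline\Omega$. The case $s=1$ of Theorem 4.2 gives an analogue of the inequality of Kenig–Ruiz–Sogge [10].

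**Theorem 5.1.** *The following conditions on $1\le p,q\le\infty$ are equivalent.*

1. *There is a constant $C$ such that*
$$\|u\|_q\le C\|\Delta(\partial+a)u\|_p \tag{5.1}$$
*for all $u\in C_c^\infty(V)$ and all $a\in V^{\mathbb C}$ with $\operatorname{Re}a\in\overline\Omega\cup(-\overline\Omega)$.*
2. *We have $\frac1p-\frac1q=\frac1N$ and $\min\{q,p'\}>\frac{2N-1}{N-1}$.*

*Proof.* Assume (2). By a modulation and a reflection we may take $a\in\overline\Omega$. The distribution $E_a:=e^{-(a|x)}R_1$ is a fundamental solution of $\Delta(\partial+a)$, so
$$u=E_a*\Delta(\partial+a)u.$$
Fix a Schwartz function $\psi$ on $\mathbb R$ with $\psi(y)=e^{-y}$ for $y\ge-1$. Since $(a|x)\ge0$ on the support of $R_1$, we have
$$E_a=\psi\bigl((a|x)\bigr)R_1=\frac1{2\pi}\int_{\mathbb R}\widehat\psi(y)\,e^{iy(a|x)}R_1\,dy.$$
Modulating a kernel does not change the norm of its convolution operator. Hence (5.1) follows from Theorem 4.2(2), with a constant independent of $a$.

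Conversely, assume (1). By approximation, (5.1) holds for Schwartz functions. Let $f\in C_c^\infty(V)$ and $a\in\Omega$. The function $E_a*f$ has Fourier transform $\widehat f(\xi)/\Delta(a+i\xi)$. It is a Schwartz function, because $|\Delta(a+i\xi)|\ge\Delta(a)>0$. Thus $\|E_a*f\|_q\le C\|f\|_p$.

As $a\to0$, the functions $E_a*f$ converge pointwise to $R_1*f$. Fatou's lemma and Theorem 4.2(1) give (2). ∎

The argument of [10] now yields uniqueness for rough potentials. The bounding hyperplane is allowed to be characteristic.

**Corollary 5.2.** *Let $p$, $q$ satisfy condition (2) of Theorem 5.1, and let $0\ne a\in\overline\Omega$. Suppose that $u\in W^{r,p}(V)$ is supported in $\{(a|x)\ge0\}$ and satisfies*
$$|\Delta(\partial)u|\le|Au|$$
*for some $A\in L^N(V)$. Then $u=0$.*

*Proof.* By density, (5.1) extends to $W^{r,p}(V)$. Let $C$ be its constant. Choose $\rho>0$ so small that $C\|A\|_{L^N(S)}\le\frac12$ for every slab $S=\{y\le(a|x)\le y+\rho\}$, $y\in\mathbb R$.

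Take the slab with $y=0$. For $\lambda>0$, the function $v=e^{-\lambda(a|x)}u$ belongs to $W^{r,p}(V)$, and
$$\Delta(\partial+\lambda a)v=e^{-\lambda(a|x)}\Delta(\partial)u.$$
By (5.1), $v\in L^q(V)$. Splitting the $L^p$ norm into $S$ and its complement and using Hölder's inequality on $S$, we get
$$\|v\|_{L^q(S)}\le\tfrac12\|v\|_{L^q(S)}+Ce^{-\lambda\rho}\|\Delta(\partial)u\|_p.$$
Hence $\|e^{\lambda(\rho-(a|x))}u\|_{L^q(S)}$ is bounded as $\lambda\to\infty$, so $u=0$ on $S$. Repeating the argument on successive slabs gives $u=0$. ∎
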